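\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\usepackage{geometry}
\usepackage{hyperref}

\title[The range of abstract maximal restriction]{The sharp range of the abstract maximal restriction principle for the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mmd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\begin{abstract}
Ramos showed that, in dimensions two and three, boundedness of a positive maximal operator is enough to restrict the maximal function of a Fourier transform to the sphere. We determine the range of this principle for general translation-invariant families of averages: in every dimension $d\ge3$ it ends exactly at $p=4/3$. In fact, given any bounded set of Hausdorff dimension less than $d$, there is a function lying in every $L^p$, $p>4/3$, whose Fourier transform has unbounded averages at each point of the set, along a differentiation basis that satisfies all the Muckenhoupt weighted inequalities. We also show that Kova\v{c}'s maximal restriction theorem becomes false if its decay hypothesis is replaced by $L^2$ boundedness of the maximal operator.
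\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma$ be a finite measure carried by a Lebesgue null subset of $\R^d$. A \emph{restriction estimate}
\begin{equation}\label{restr}
\|\widehat f\|_{L^q(\sigma)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d),
\end{equation}
assigns by density a trace $\mathcal Rf\in L^q(\sigma)$ to each $f\in L^p(\R^d)$. M\"uller, Ricci and Wright \cite{MRW} asked whether this trace can be recovered \emph{pointwise} from averages of $\widehat f$. This leads to inequalities of the form
\begin{equation}\label{maxrestr}
\|\mathcal M(\widehat f)\|_{L^q(\sigma)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d),
\end{equation}
with $\mathcal M$ a maximal operator. Such inequalities were proved for curves in \cite{MRW,Ramos1,Jesurum,Fraccaroli} and for spheres in \cite{Vitturi,Ramos1,KO}.

Two abstract principles are known. Kova\v{c} \cite{Kovac} proved that any estimate \eqref{restr} with $p<q$ implies \eqref{maxrestr} for $\mathcal Mg=\sup_{t>0}|g*\mu_t|$, where $\mu_t$ are the dilates of a measure with $\widehat\mu$ smooth and $|\nabla\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-1-\eta}$. Bulj and Kova\v{c} \cite{BK} gave a multi-parameter version. This principle reaches all the relevant exponents, but only for special averages.

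The second principle, due to Ramos \cite{Ramos2}, asks only for boundedness of the maximal operator. If
\[
M_\mu g(x)=\sup_{t>0}\int|g(x+ty)|\,\mmd\mu(y)
\]
is bounded on $L^2(\R^3)$, then $M_\mu$ satisfies \eqref{maxrestr} on $\mathbb S^2$ for $q=2$ and $p\le 4/3$. There is a companion result in the plane. The proof uses nothing about $M_\mu$ beyond boundedness, positivity and translation invariance. It rests, however, on expanding an $L^4$ norm, and so it stops at $p=4/3$. By contrast, the Tomas--Stein theorem \cite{Tomas} gives \eqref{restr} on $\Sph$ for $q=2$ and $p\le\frac{2(d+1)}{d+3}$, a range that approaches $[1,2)$ as $d$ grows.

It is natural to regard $4/3$ as an artifact of the method, and to look for a principle with Ramos's hypothesis and Kova\v{c}'s exponents. We show that no such principle exists. The obstruction is the same in every dimension and does not depend on curvature.

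\subsection{Divergence on small sets}
For a countable family $\B=(\mu_k)$ of Borel probability measures on $\R^d$, let
\[
M_\B g(x)=\sup_k\int|g(x+y)|\,\mmd\mu_k(y).
\]
We call $\B$ a \emph{basis}, and write $\B=(E_k)$, if $\mu_k$ is normalized Lebesgue measure on a bounded open set $E_k$ and $\sup_{y\in E_k}|y|\to0$. We call a basis \emph{good} if $M_\B$ is bounded on $L^r(w)$ for every $1<r<\infty$ and every Muckenhoupt weight $w\in A_r$. In particular, a good basis differentiates each function in $L^r_{\rm loc}$, $r>1$, Lebesgue almost everywhere.

\begin{theorem}\label{main}
Let $d\ge1$ and let $S\subset\R^d$ be a nonempty bounded set of Hausdorff dimension less than $d$. There are a good basis $(E_k)$ and a function $f$, with $f\in L^p(\R^d)$ for all $p>4/3$ and $\widehat f\ge0$, such that
\[
\limsup_{k\to\infty}\fint_{x+E_k}\widehat f=+\infty\qquad\text{for every }x\in S.
\]
\end{theorem}

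Bilz \cite{Bilz} constructed large sets of non-Lebesgue points for Fourier transforms, and deduced that those sets carry no restriction estimates. In Theorem \ref{main} the set is prescribed, and it may carry restriction estimates with $p$ close to $2$. For instance, let $S=\Sph$ with $d\ge4$. By \cite{Kovac}, the averages of the same $\widehat f$ over \emph{balls} converge at almost every point of $S$.

\subsection{The sharp range}
Combined with the $L^4$ argument, Theorem \ref{main} determines all the exponents for which the abstract principle holds on the sphere.

\begin{theorem}\label{sphere}
Let $d\ge3$, let $\sigma$ be surface measure on $\Sph$, and let $1\le p\le2$, $1\le q\le\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] \eqref{maxrestr} holds for every $M_\B$ that is bounded on $L^2(\R^d)$;
\item[(b)] \eqref{maxrestr} holds for $M_\B$ whenever $\B$ is a good basis;
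\item[(c)] $p\le\frac43$ and $q\le\frac{d-1}{d+1}p'$.
\end{itemize}
\end{theorem}

Thus the principle fails inside the Tomas--Stein range for every $d\ge4$, and for $d=3$ it fails immediately beyond that range. For pointwise convergence, the same threshold appears for a large class of measures.

\begin{theorem}\label{pointwise}
Let $\sigma\ne0$ be a finite positive measure with $\widehat\sigma\in L^4(\R^d)$, carried by a bounded set of Hausdorff dimension less than $d$. If $1\le p\le4/3$, $f\in L^p(\R^d)$, and $(E_k)$ is a basis whose maximal operator is bounded on $L^2$, then
\[
\lim_{k\to\infty}\fint_{x+E_k}|\widehat f(y)-\mathcal Rf(x)|\,\mmd y=0\qquad\text{for $\sigma$-almost every }x.
\]
For every $p>4/3$ there are a good basis and $f\in L^p(\R^d)$ for which the averages of $\widehat f$ diverge $\sigma$-almost everywhere.
\end{theorem}

This covers compact hypersurfaces with at least two nonvanishing principal curvatures. It also covers suitable measures on any Salem set of dimension strictly between $d/2$ and $d$.

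\subsection{Dilates of a single measure}
The averages in Theorem \ref{main} are not dilates of one another. With an additional argument, the construction can be placed inside one of Ramos's operators $M_\mu$.

\begin{theorem}\label{dilates}
Let $d\ge3$. There are an absolutely continuous probability measure $\mu$ and a compactly supported probability measure $\sigma$, carried by countably many spheres, such that:
\begin{itemize}
\item[(a)] $M_\mu$ is bounded on $L^2(\R^d)$;
\item[(b)] $\sigma$ satisfies every estimate \eqref{restr} that holds for the unit sphere;
\item[(c)] \eqref{maxrestr} fails for $M_\mu$ and $\sigma$ whenever $p>4/3$ and $q\ge1$, even among functions with $\widehat f\ge0$.
\end{itemize}
\end{theorem}

Hence the decay hypothesis in Kova\v{c}'s theorem cannot be weakened to Ramos's hypothesis. We do not decide the remaining case of dilates of one measure restricted to one sphere; see Question \ref{qdil}.

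The exponent $4/3$ arises as follows. Let $Z$ be a sum of $n$ random characters on a group with $N$ elements. If $K$ is somewhat smaller than $\log N$, there is a probability density $\nu$ under which $|Z|^2$ has mean about $Kn$, and whose largest nontrivial Fourier coefficients have size $K/n$. A supremum over $N^{1-\eta}$ translates of $\nu$ amplifies these coefficients by $\log N$. This is harmless if $K\log N\ll n$. The two constraints allow $K$ to be nearly $\sqrt n$. The mean of $|Z|^2$ is then nearly $n^{3/2}$, while its coefficients have $\ell^p$ norm about $n^{2/p}$.

The main difficulty is the bound for the supremum. Only about $\log N$ of the $n\approx\log^2N$ characters can be independent, so moment estimates do not reach events of the required rarity. We replace them by a counting argument in Cayley graphs (Lemma \ref{moments}).

The kernel $\nu$ is a relative of the Riesz products, and large values of sums of many characters also underlie Ruzsa's niveau sets \cite{Ruzsa}. The counting argument is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Dissociated sets were used to study subgraphs of random Cayley graphs in \cite{KS}. The positive halves of Theorems \ref{sphere} and \ref{pointwise} follow \cite{Vitturi,Ramos1,Ramos2}; the new content is in the negative halves.

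\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,\mmd x$, and $\fint_E$ is the average over $E$. The Hardy--Littlewood maximal operator is $M$, and $M_ag=(M|g|^a)^{1/a}$. Constants $C,c$, and those implicit in $\lesssim$, may depend on $d$ and on fixed exponents. They never depend on the large parameters $R$ and $\Lambda$ introduced below.

\section{Proof of Theorem \ref{main}}

\subsection{A random exponential sum}
Let $R$ be a large integer. Put
\[
G=(R^{-1}\Z/\Z)^d\subset\T^d,\qquad N=R^d,\qquad n=\lceil\log^2N\rceil,
\]
\[
K=\Big\lfloor\frac{\sqrt n}{\log^2n}\Big\rfloor,\qquad K^*=\frac{\sqrt n}{\log^{3/2}n}.
\]
As $R\to\infty$ we have $K^*/K\to\infty$ and $n^{K^*}=N^{o(1)}$. Given $y_1,\dots,y_n\in\Z^d$, write $y_I=\sum_{a\in I}y_a$ and
\[
Z(x)=\sum_{a=1}^ne(y_a\cdot x),\qquad Y_l=\{y_I-y_{I'}: I\cap I'=\emptyset,\ |I|=|I'|=l\}.
\]
A subset of $G$ is \emph{dissociated} if no nontrivial combination of its elements with coefficients in $\{0,\pm1\}$ vanishes.

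\begin{lemma}\label{random}
There is an absolute constant $C_0$ such that, for large $R$, one can choose $y_1,\dots,y_n\in\{1,\dots,R\}^d$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_a m_ay_a\ne0$ whenever $m\in\Z^n$ and $0<\|m\|_1\le K^*$.
\item[(ii)] If $1\le s\le\log N$, and $A,A'\subset G$ are disjoint dissociated sets with $s$ elements each, then
\[
\Big|\sum_{z\in A}\sum_{z'\in A'}Z(z-z')\Big|<C_0\,s\sqrt{ns\log N}.
\]
\item[(iii)] If $d\ge2$, then $|\zeta|\ge Rn^{-2l}$ for $\zeta\in Y_l$, $1\le l\le K$. Moreover, two elements of $Y_1\cup\dots\cup Y_K$ are parallel only if they are equal or opposite.
\end{itemize}
\end{lemma}

Property (iii) is needed only for Theorem \ref{dilates}.

\begin{proof}
Choose the $y_a$ independently and uniformly. We show that each property fails with probability $o(1)$.

A given relation in (i) has probability at most $1/N$. There are at most $(2n+1)^{K^*}=N^{o(1)}$ such relations.

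For (ii), fix $A,A'$, and let $X=\sum_{z\in A}e(y\cdot z)$ and $X'=\sum_{z\in A'}e(y\cdot z)$ with $y$ uniform. We recall Rudin's argument. The inequality $e^{tu}\le\cosh t+u\sinh t$, valid for $|u|\le1$, together with dissociativity, gives
\[
\E\exp(t\operatorname{Re}(\epsilon X))\le(\cosh t)^s\le e^{st^2/2}\qquad(t\in\R,\ |\epsilon|=1).
\]
Hence $\|X\|_r\lesssim\sqrt{rs}$ uniformly in $r\ge1$, and likewise for $X'$. So $\|X\overline{X'}\|_r\lesssim rs$. Since $A$ and $A'$ are disjoint, $\E X\overline{X'}=0$.

The sum in (ii) consists of $n$ independent copies of $X\overline{X'}$. By Bernstein's inequality for subexponential variables \cite[Theorem 2.8.1]{Vershynin}, its modulus is at least $su$ with probability at most $4\exp(-c\min\{u^2/n,u\})$. Take $u=C_0\sqrt{ns\log N}$. As $n\ge s\log N$, this probability is at most $4N^{-3s}$ for large $C_0$. There are at most $N^{2s}$ pairs $(A,A')$, and we sum over $s$.

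For (iii), a given element of $Y_l$ is shorter than $Rn^{-2l}$ with probability $O(n^{-2ld})$, and there are at most $n^{2l}$ elements. Next, let $m\ne\pm m'$ be nonzero vectors in $\{0,\pm1\}^n$. They are linearly independent. Hence the determinant formed from the first two coordinates of $\sum m_ay_a$ and $\sum m_a'y_a$ is a nonzero quadratic polynomial in the coordinates of the $y_a$. By the Schwartz--Zippel lemma it vanishes with probability at most $2/R$. Only $N^{o(1)}$ pairs $(m,m')$ are involved.
\end{proof}

Fix such a choice. The next lemma says that $Z$ has Gaussian-size moments on the differences of \emph{every} set of polynomial size.

\begin{lemma}\label{moments}
Let $0<\theta\le1$ and $R\ge R_0(\theta)$. If $B\subset G$ and $|B|\ge N^\theta$, then
\[
\frac1{|B|^2}\sum_{z,z'\in B}|Z(z-z')|^{4l}\le(C_\theta\,ln)^{2l},\qquad1\le l\le K.
\]
\end{lemma}

\begin{proof}
For an integer $1\le s\le\log N$, let $u_s=2C_0\sqrt{(\log N)/s}$. Fix $\epsilon\in\{\pm1,\pm i\}$, and call $(z,z')\in B\times B$ an \emph{edge} if
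\[
\operatorname{Re}(\epsilon Z(z-z'))\ge\tfrac12u_s\sqrt n .
\]
Let $\delta$ be the proportion of edges. Pick $z_1,\dots,z_s\in B$ independently and uniformly, and let $V$ be the set of $z'$ such that every $(z_j,z')$ is an edge. By Jensen's inequality, $\E|V|\ge\delta^s|B|$.

Except with probability $3^s/|B|$, no $z_j$ is a $\{0,\pm1\}$-combination of its predecessors. In that case $A=\{z_1,\dots,z_s\}$ is dissociated and has $s$ elements, and we claim that $|V|\le3^s$. Otherwise $|V\setminus A|>3^{s-1}$, and we could greedily select a dissociated set $A'\subset V\setminus A$ with $s$ elements. All pairs in $A\times A'$ would be edges, contradicting Lemma \ref{random}(ii).

It follows that $\delta^s\le2\cdot3^s/|B|$, so $\delta\le6N^{-\theta/s}$. Summing over the four values of $\epsilon$, we obtain for independent uniform $z,z'\in B$
\[
\Prob\big(|Z(z-z')|\ge u_s\sqrt n\big)\le24N^{-\theta/s}=24\exp\big(-\theta u_s^2/4C_0^2\big).
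\]
Consecutive $u_s$ have ratio at most $\sqrt2$, and the smallest is at most $3C_0$. Therefore
\[
\Prob\big(|Z(z-z')|\ge u\sqrt n\big)\le Ce^{-c\theta u^2}\qquad(0\le u\le u_1).
\]
This gives the asserted bound for the contribution of $|Z|\le u_1\sqrt n$. Since $|Z|\le n$, the rest contributes at most $24N^{-\theta}n^{4K}\le1$.
\end{proof}

\subsection{The maximal estimate on the torus}
We first record a standard form of hypercontractivity. Let $w_1,w_2,\dots$ be independent and uniform on the unit circle, and let $w_I=\prod_{a\in I}w_a$. For finite sums over disjoint $I,I'$ with $|I|=|I'|=l$,
\begin{equation}\label{hyper}
\Big\|\sum b_{I,I'}w_I\overline{w_{I'}}\Big\|_Q\le(2Q)^l\|b\|_{\ell^2},\qquad Q\ge2.
\end{equation}
Indeed, let $F_U$ be the part of the sum with $I\cup I'=U$. It has at most $4^l$ terms, so $\sum_U|F_U|^2\le4^l\|b\|_{\ell^2}^2$ pointwise. Multiplying the $w_a$ by independent signs $\epsilon_a$ preserves their law and multiplies $F_U$ by $\prod_{a\in U}\epsilon_a$. Now apply Bonami's inequality \cite{Bonami}: a multilinear polynomial of degree $2l$ in random signs has $L^Q$ norm at most $(Q-1)^l$ times its $L^2$ norm.

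Let $G'=((10dR)^{-1}\Z/\Z)^d$, and let $\Pi_l$ be the Fourier projection on $\T^d$ to the frequencies $Y_l$.

\begin{lemma}\label{maxlemma}
Let $0<\eta<1$, let $Q\ge2$ be even, and let $R\ge R_0(\eta,Q)$. If $\Xi\subset G'$ and $|\Xi|\le N^{1-\eta}$, then
\[
\Big\|\max_{\xi\in\Xi}|\Pi_lg(\cdot-\xi)|\Big\|_{L^Q(\T^d)}\le(C_{\eta,Q}\sqrt n)^l\,\|g\|_{L^{Q'}(\T^d)},\qquad1\le l\le K.
\]
\end{lemma}

\begin{proof}
The group $G'$ is a union of $(10d)^d$ cosets of $G$, so we may assume $\Xi\subset G$. Let $b=\lceil N^{\eta/Q}\rceil$, so that $b^{Q/2}\le N^\eta$. Let $B\subset G$ have $b$ elements.

In the expansion of $|Z|^{2l}$, every coefficient is nonnegative and each $\zeta\in Y_l$ occurs at least $(l!)^2$ times. Thus for $v\in\ell^2(B)$,
\begin{align*}
\sum_{\zeta\in Y_l}\Big|\sum_{z\in B}v_ze(\zeta\cdot z)\Big|^2
&\le\frac1{(l!)^2}\sum_{z,z'\in B}v_z\overline{v_{z'}}\,|Z(z-z')|^{2l}\\
&\le\frac{b(Cln)^l}{(l!)^2}\|v\|_{\ell^2}^2\le b(C'n)^l\|v\|_{\ell^2}^2.
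\end{align*}
The second step uses Cauchy--Schwarz and Lemma \ref{moments}. Let $F=\Pi_lg$ and $H^2=(C'n)^l\|F\|_2^2$. By duality,
\begin{equation}\label{onB}
\sum_{z\in B}|F(x+z)|^2\le bH^2\qquad\text{for all }x\in\T^d.
\end{equation}

Fix $x$, and let $B$ consist of the $b$ points $z\in G$ where $|F(x+z)|$ is largest. By \eqref{onB}, $|F(x+z)|\le H$ for $z\notin B$. Hence
\begin{align*}
\frac1N\sum_{z\in G}\max_{\xi\in\Xi}|F(x+z-\xi)|^Q
&\le H^Q+\frac{|\Xi|}N\sum_{z\in B}|F(x+z)|^Q\\
&\le H^Q+N^{-\eta}(bH^2)^{Q/2}\le2H^Q.
\end{align*}
Integrating in $x$ bounds the left side of the lemma by $2H$.

Finally, $2lQ\le K^*$ for large $R$. By Lemma \ref{random}(i), the $L^Q$ norm of a polynomial with frequencies in $Y_l$ is unchanged when each $e(y_a\cdot x)$ is replaced by $w_a$. So \eqref{hyper} and duality give $\|F\|_2\le(2Q)^l\|g\|_{Q'}$.
\end{proof}

\subsection{The kernel}
Define
\[
W=|Z|^2,\qquad\nu(x)=\binom nK^{-1}\Big|\sum_{|I|=K}e(y_I\cdot x)\Big|^2.
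\]
Both functions are even and nonnegative. Expanding the squares and using Lemma \ref{random}(i), we get
\[
W=n+\sum_{\zeta\in Y_1}e(\zeta\cdot x),\qquad\nu=\sum_{l=0}^Kc_l\sum_{\zeta\in Y_l}e(\zeta\cdot x),
\]
where
\[
c_l=\binom{n-2l}{K-l}\Big/\binom nK\le\beta^l,\qquad\beta:=\frac Kn.
\]
In particular $\int\nu=1$, $|Y_1|=n(n-1)$ and $c_1|Y_1|=K(n-K)$.

We need three facts. First,
\begin{equation}\label{small}
\|\widehat W\|_{\ell^p}\le2n^{\max\{2/p,1\}},\qquad1\le p\le\infty.
\end{equation}
Second, if $\|u\|_\infty\le(10dR)^{-1}$ then $|\zeta\cdot u|\le1/10$ for $\zeta\in Y_1$. Therefore
\begin{equation}\label{large}
W*\nu(u)=n+c_1\sum_{\zeta\in Y_1}\cos(2\pi\zeta\cdot u)\ge Kn/4.
\end{equation}
Third, $g*\nu-\int g=\sum_{l\ge1}c_l\Pi_lg$ and $\beta\sqrt n\le\log^{-2}n$. So under the hypotheses of Lemma \ref{maxlemma}, after enlarging $R_0$,
\begin{equation}\label{numax}
\Big\|\max_{\xi\in\Xi}\Big|g*\nu(\cdot-\xi)-\int_{\T^d}g\Big|\Big\|_Q\lesssim_{\eta,Q}\frac{\|g\|_{Q'}}{\log^2n}.
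\end{equation}

The following lemma lets us replace kernels by sets.

\begin{lemma}\label{sets}
Let $\kappa$ be a continuous probability density on $\T^d$ and let $\varepsilon>0$. There is an open set $E\subset(0,1)^d$ such that $X=|E|^{-1}\chi_E-\kappa$ satisfies $\|X\|_\infty\le3\|\kappa\|_\infty$ and $\|\widehat X\|_{\ell^\infty}\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $L=\|\kappa\|_\infty$. Divide the unit cube into $m^d$ equal open cubes $D$, and let $\kappa_D=\fint_D\kappa$. Put each $D$ into $E$ independently with probability $\kappa_D/L$. The function $L\chi_E-\sum\kappa_D\chi_D$ has independent, mean zero values on the cubes, bounded by $L$.

Each of its Fourier coefficients is bounded in modulus by one of the $m^d$ normalized discrete Fourier coefficients of these values. By Hoeffding's inequality, some outcome makes all of them $O(Lm^{-d/2}\sqrt{\log m})$. Since $\sum\kappa_D\chi_D\to\kappa$ in $L^1$, the Fourier coefficients of $L\chi_E-\kappa$ tend to zero uniformly as $m\to\infty$. In particular $L|E|\to1$, and the lemma follows.
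\end{proof}

For each $\xi\in\Xi$, apply the lemma to $\kappa=\nu(\cdot+\xi)$ to obtain $E_\xi$ and $X_\xi$. Then
\[
\fint_{x+E_\xi}g=g*\nu(x-\xi)+\int_{\T^d}g(x+y)X_\xi(y)\,\mmd y.
\]
Interpolating between $L^1\to L^\infty$ and $L^2\to L^2$, the last term has norm at most $3\|\nu\|_\infty\varepsilon^{2/Q}$ as an operator from $L^{Q'}$ to $L^Q$. Choose $\varepsilon$ so small that $3\|\nu\|_\infty N\varepsilon^{2/R}\le n^{-2}$. This choice does not depend on $Q$. By \eqref{numax}, for each even $Q$ and all sufficiently large $R$,
\begin{equation}\label{setmax}
\Big\|\max_{\xi\in\Xi}\Big|\fint_{\cdot+E_\xi}g-\int_{\T^d}g\Big|\Big\|_Q\lesssim_{\eta,Q}\frac{\|g\|_{Q'}}{\log^2n}.
\end{equation}
Also $\varepsilon\|\widehat W\|_{\ell^1}\le1$, so \eqref{large} gives
\begin{equation}\label{setlarge}
\fint_{x+E_\xi}W\ge Kn/5\qquad\text{if }\|x-\xi\|_\infty\le(10dR)^{-1}.
\end{equation}

\subsection{Conclusion of the proof}
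Choose $\eta>0$ with $\dim_HS<d(1-4\eta)$. There is a collection of half-open dyadic cubes $D$ with $\sum\ell(D)^{d(1-4\eta)}\le1$ such that each point of $S$ lies in arbitrarily small cubes of the collection.

Let $R_i=2^{2^i}$, and let $N_i,n_i,K_i,W_i$ be the corresponding objects. Note that $n_i\sim4^i$. Let $S_i$ be the union of the cubes in the collection with $R_i^{-1}\le\ell(D)<R_i^{-1/2}$. Every point of $S$ lies in infinitely many $S_i$, and $|S_i|\le N_i^{-2\eta}$.

Reduce the dilate $iS_i$ modulo $\Z^d$. The result is a union of grid cubes of side $1/R_i$, with measure at most $i^dN_i^{-2\eta}$. Let $\Xi_i$ be the set of points of $G'$ that it contains. For $i\ge i_0$ we have $|\Xi_i|\le N_i^{1-\eta}$, and we obtain sets $E_{i,\xi}$ as above. Our basis is
\[
\B=\{i^{-1}E_{i,\xi}: i\ge i_0,\ \xi\in\Xi_i\},
\]
listed in order of increasing $i$.

\medskip
\emph{The basis is good.} Fix an even $Q$ and let $a=Q'$. Estimate \eqref{setmax} holds with constant $O(i^{-2})$ for all large $i$. The finitely many remaining $i\ge i_0$ involve only finitely many bounded kernels, so it holds for them too.

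Let $D$ be a cube of the grid $i^{-1}\Z^d$. Apply \eqref{setmax} to the $\Z^d$-periodization of $v\mapsto(|g|\chi_{3D})(v/i)$. This gives, for $x\in D$,
\[
\max_{\xi\in\Xi_i}\fint_{x+i^{-1}E_{i,\xi}}|g|\le CMg(x)+g_i(x),
\]
where $g_i\ge0$ satisfies
\[
\Big(\fint_Dg_i^Q\Big)^{1/Q}\lesssim i^{-2}\Big(\fint_{3D}|g|^a\Big)^{1/a}.
\]
H\"older's inequality on each $D$ yields $\int g_i|h|\lesssim i^{-2}\int M_ag\,M_ah$. Summing over $i$, we obtain
\begin{equation}\label{form}
\int_{\R^d}M_\B g\,|h|\lesssim_a\int_{\R^d}M_ag\,M_ah,
\end{equation}
and $a>1$ can be taken arbitrarily close to $1$.

If $w\in A_r$, the openness of the Muckenhoupt classes provides such an $a$ with $w\in A_{r/a}$ and $w^{1-r'}\in A_{r'/a}$. Then $M_a$ is bounded on $L^r(w)$ and on $L^{r'}(w^{1-r'})$. By \eqref{form} and duality, $M_\B$ is bounded on $L^r(w)$.

\medskip
\emph{The function.} Fix $0\le\psi\in C_c^\infty(\R^d)$ with $\psi=1$ on $S+[0,1]^d$. Define
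\[
\widehat{f_i}(x)=\psi(x)W_i(ix),\qquad f=\sum_{i\ge i_0}i^3n_i^{-3/2}f_i.
\]
The function $f_i$ is a combination of translates of the Schwartz function $\check\psi$ by distinct lattice points, with coefficients $\widehat{W_i}$. So \eqref{small} gives $\|f_i\|_p\lesssim n_i^{\max\{2/p,1\}}$. Since $n_i\sim4^i$, the series converges in $L^p$ for every $p>4/3$. In particular it converges in $L^2$, and all its terms have nonnegative Fourier transforms.

Let $x\in S\cap S_i$. Modulo $\Z^d$, the point $ix$ lies within $\ell^\infty$ distance $(10dR_i)^{-1}$ of some $\xi\in\Xi_i$. By \eqref{setlarge},
\[
\fint_{x+i^{-1}E_{i,\xi}}\widehat f\ \ge\ i^3n_i^{-3/2}\fint_{ix+E_{i,\xi}}W_i\ \ge\ \frac{i^3K_i}{5\sqrt{n_i}}\ \gtrsim\ i.
\]
For each $x\in S$ this happens for infinitely many $i$. \qed

\section{Proof of Theorems \ref{sphere} and \ref{pointwise}}

Both positive statements come from the next proposition. It is the argument of \cite{Vitturi,Ramos2}, written for a general family of measures.

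\begin{prop}\label{Lfour}
Suppose that $\sigma$ satisfies \eqref{restr} with $p=4/3$ and some $1\le q<\infty$, and that $M_\B$ is bounded on $L^2(\R^d)$. Then $M_\B$ satisfies \eqref{maxrestr} with the same exponents.
\end{prop}

\begin{proof}
By monotone convergence we may assume that $\B$ is finite. Let $k(x)$ be a Borel choice of an index attaining $M_\B\widehat f(x)$. Given a bounded $h\ge0$, define a finite positive measure $\mathfrak m$ by
\[
\int u\,\mmd\mathfrak m=\iint u(x+y)\,\mmd\mu_{k(x)}(y)\,h(x)\,\mmd\sigma(x).
\]
The dual form of \eqref{restr} shows that $h\sigma*h\sigma$ has an $L^2$ density of norm $O(\|h\|_{q'}^2)$. For $0\le u\in C_c(\R^d)$ we then have
\[
\int u\,\mmd(\mathfrak m*\mathfrak m)\le\int M_\B(M_\B u)\,\mmd(h\sigma*h\sigma)\lesssim\|u\|_2\|h\|_{q'}^2.
\]
So $\|\mathfrak m*\mathfrak m\|_2\lesssim\|h\|_{q'}^2$.

Write $|\widehat f|=\varphi\widehat f$ with $|\varphi|=1$. Since $|\varphi\mathfrak m*\varphi\mathfrak m|\le\mathfrak m*\mathfrak m$, Plancherel's theorem gives $\|\widehat{\varphi\mathfrak m}\|_4\lesssim\|h\|_{q'}$. Therefore
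\[
\int M_\B\widehat f\;h\,\mmd\sigma=\int f\,\widehat{\varphi\mathfrak m}\lesssim\|f\|_{4/3}\|h\|_{q'}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sphere}}
Clearly (a) implies (b).

Assume (b). A basis of shrinking balls is good, so \eqref{restr} holds. Knapp's example then forces $q\le\frac{d-1}{d+1}p'$. Now suppose $p>4/3$, and apply the construction of Theorem \ref{main} to $S=\Sph$. The partial sums $F_m$ of the series for $f$ are Schwartz functions, bounded in $L^p$. But $M_\B\widehat{F_m}$ increases to $+\infty$ everywhere on $\Sph$, contradicting (b). Hence (c) holds.

Assume (c). For $d\ge3$ the Tomas--Stein exponent is at least $4/3$. Interpolation with the $L^1\to L^\infty$ bound gives \eqref{restr} for $(p,q)=(\frac43,\frac{4(d-1)}{d+1})$. By Proposition \ref{Lfour}, \eqref{maxrestr} holds for this pair. It holds trivially for $(1,\infty)$. Apply the Riesz--Thorin theorem to the linear maps
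\[
f\mapsto\int\widehat f(x+y)\varphi(x+y)\,\mmd\mu_{k(x)}(y),
\]
with $k(\cdot)$ and $|\varphi|=1$ fixed. This gives \eqref{maxrestr} for $p\le4/3$ and $q=\frac{d-1}{d+1}p'$. Smaller $q$ follow from H\"older's inequality. \qed

\subsection{Proof of Theorem \ref{pointwise}}
If $|h|\le1$ then $|h\sigma*h\sigma|\le\sigma*\sigma$, so $\|\widehat{h\sigma}\|_4\le\|\widehat\sigma\|_4$. Thus \eqref{restr} holds for $(p,q)=(\frac43,1)$, and Proposition \ref{Lfour} applies. Each average of $|\widehat f|$ depends continuously on $f\in L^{4/3}$, by the Hausdorff--Young inequality. By Fatou's lemma, the maximal estimate extends to all of $L^{4/3}$.

Let $f\in L^{4/3}$ and let $g$ be a Schwartz function. Since $\widehat g$ is continuous,
\[
\limsup_{k\to\infty}\fint_{x+E_k}|\widehat f-\mathcal Rf(x)|\le M_\B(\widehat{f-g})(x)+|\mathcal R(f-g)(x)|.
\]
The right side has $L^1(\sigma)$ norm $O(\|f-g\|_{4/3})$, so the left side vanishes $\sigma$-almost everywhere. For $p<4/3$ use $L^p\subset L^1+L^{4/3}$. The last assertion follows from Theorem \ref{main}. \qed

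\section{Proof of Theorem \ref{dilates}}

We multiply together many translates of $\nu$, placed at algebraically independent frequencies. A suitable dilation selects any one of the factors. The work lies in showing that the other dilations do no harm.

\subsection{The measure}
Fix a large $R$. Choose $\Xi=\{\xi_1,\dots,\xi_J\}\subset G'$, with $J\lesssim R^{d-1}$, so that every point of $\Sph$ is within $\ell^\infty$ distance $(10dR)^{-1}$ of $\Xi$ modulo $\Z^d$. Lemma \ref{maxlemma} applies to $\pm\Xi$ with $\eta=1/(2d)$.

Let $\lambda_1,\dots,\lambda_J\in[1,2]$ be algebraically independent over $\mathbb Q$, and expand
\[
\prod_{j=1}^J\nu(\lambda_jy+\xi_j)=\sum_{k\ge0}\sum_{\zeta\in\mathcal Z_k}a_\zeta e(\zeta\cdot y).
\]
Here $\mathcal Z_k$ consists of the sums $\zeta=\sum_j\lambda_j\zeta_j$ with $\zeta_j\in Y_{l_j}$, $0\le l_j\le K$ and $\sum_jl_j=k$. These representations are unique, and $|a_\zeta|\le\beta^k$ on $\mathcal Z_k$.

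We have $|\mathcal Z_k|\le(Jn^2)^k\le N^{2k}$. For $k\ge1$, some coordinate of each $\zeta\in\mathcal Z_k$ is a nonzero integer linear form in $\lambda=(\lambda_j)$. For uniformly random $\lambda$, the event $|\zeta|<N^{-3k}$ therefore has probability at most $2N^{-3k}$. So we may choose $\lambda$ with $|\zeta|\ge N^{-3k}$ for all $\zeta\in\mathcal Z_k$, $k\ge1$. Consequently the lengths of the elements of $\mathcal Z_k$ lie in $L_k$ dyadic intervals, where
\begin{equation}\label{scales}
L_k\lesssim k\sqrt n,\qquad L_1\lesssim\log n.
\end{equation}
The second bound uses Lemma \ref{random}(iii).

For $\epsilon\in\{0,\pm1\}^J$ and $1\le l\le K$ with $l\|\epsilon\|_1=k$, call the set $(\epsilon\cdot\lambda)Y_l\subset\mathcal Z_k$ a \emph{class}. Each remaining element of $\mathcal Z_k$ forms a class by itself. The classes partition $\mathcal Z_k$.

\begin{lemma}\label{rigid}
Let $\zeta,\zeta',\omega,\omega'\in\mathcal Z_k$, $k\ge1$, and suppose that $(\zeta,\zeta')=\kappa(\omega,\omega')$ with $\kappa>0$. If $\zeta$ and $\zeta'$ lie in different classes, then $\kappa=1$.
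\end{lemma}

\begin{proof}
Regard the coordinates of the four vectors as linear forms in $\lambda$. Write $\kappa=\ell(\lambda)/\tilde\ell(\lambda)$, where $\ell,\tilde\ell$ are corresponding nonzero coordinates of $\zeta,\omega$.

If $\ell$ and $\tilde\ell$ are proportional, then $\kappa$ is rational and $\zeta_j=\kappa\omega_j$ for each $j$. Lemma \ref{random}(iii) gives $\kappa=1$.

Otherwise, let $m,\tilde m$ be corresponding coordinates of $\zeta,\omega$ or of $\zeta',\omega'$. By algebraic independence, $m\tilde\ell=\tilde m\ell$ as polynomials, so $m$ is a multiple of $\ell$. Thus $\zeta$ and $\zeta'$ are both $\ell(\lambda)$ times a rational vector. The nonzero $\zeta_j$ are then parallel, hence equal up to sign. So $\ell$ is a multiple of some $\epsilon\cdot\lambda$, and $\zeta,\zeta'$ lie in the same class.
\end{proof}

Fix a Schwartz function $\phi\ge0$ with $\int\phi=1$ and $\widehat\phi$ supported in the unit ball. Let $\Lambda$ be an integer, sufficiently large in terms of everything chosen so far. Define
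\[
\mmd\mu^R(y)=\phi(y)\prod_{j=1}^J\nu(\Lambda\lambda_jy+\xi_j)\,\mmd y.
\]
This is a probability measure, and
\[
\int g(x+ty)\,\mmd\mu^R(y)=\sum_\zeta a_\zeta T_{\zeta,t}g(x),
\]
where
\[
T_{\zeta,t}g(x)=\int g(x+ty)e(\Lambda\zeta\cdot y)\phi(y)\,\mmd y.
\]
The multiplier of $T_{\zeta,t}$ is supported in the ball $B(-\Lambda\zeta/t,1/t)$, and $|T_{\zeta,t}g|\lesssim Mg$.

\subsection{A transference lemma}
For an almost periodic function $F$, let $\|F\|_{(q)}^q$ be the mean value of $|F|^q$ over $\R^d$. For a cube $D$ of side $\tau$, put $w_D(x)=\tau^{-d}(1+\operatorname{dist}(x,D)/\tau)^{-d-1}$.

\begin{lemma}\label{transfer}
Let $\mathcal Z\subset\R^d\setminus\{0\}$ be a finite set whose elements have lengths in $L$ dyadic intervals. Let $q\in\{2,4\}$ and $H>0$. Suppose that finitely many functions $m_j:\mathcal Z\to\C$ satisfy
\[
\Big\|\max_j\Big|\sum_\zeta m_j(\zeta)b_\zeta e(\zeta\cdot x)\Big|\Big\|_{(q)}\le H\|b\|_{\ell^2}\qquad\text{for all }b.
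\]
If $\Lambda$ is large enough, then for all $g_\zeta\in L^2(\R^d)$ and all axis-parallel cubes $D$, of any side $\tau$,
\[
\Big(\fint_D\sup_{\substack{\tau\le t\le4\tau\\1\le\kappa\le2}}\max_j\Big|\sum_\zeta m_j(\zeta)T_{\kappa\zeta,\kappa t}g_\zeta\Big|^q\Big)^{1/q}\lesssim HL\Big(\sum_\zeta\int|g_\zeta|^2w_D\Big)^{1/2}.
\]
The implicit constant depends only on $d$ and $\phi$.
\end{lemma}

\begin{proof}
By scaling and translation, assume $D=[0,1]^d$. At the cost of the factor $L$, assume that $|\zeta|\sim\rho$ for all $\zeta$. With $s=\Lambda/t$,
\[
T_{\kappa\zeta,\kappa t}g(x)=\int g(y)\,e(s\zeta\cdot(y-x))\,(\kappa t)^{-d}\phi\Big(\frac{y-x}{\kappa t}\Big)\,\mmd y.
\]
Split the integral over the cubes $D+v$, $v\in\Z^d$. On $D+v$, the factor containing $\phi$ can be written as $\int\Phi(\theta)e(\theta\cdot y)\,\mmd\theta$. The function $\Phi$ depends on $x\in D$, $\kappa$ and $t$, but it decays rapidly in $v$ and $\theta$, uniformly in these parameters. By Minkowski's inequality it suffices to treat
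\[
P_j(s,x)=\sum_\zeta m_j(\zeta)\widehat{h_\zeta}(-s\zeta)e(-s\zeta\cdot x),\qquad h_\zeta(y)=g_\zeta(y)\chi_{D+v}(y)e(\theta\cdot y),
\]
and we may lose a factor $1+|v|$.

The Sobolev inequality on intervals of length $1/\rho$ gives
\[
\sup_{\Lambda/4\le s\le\Lambda}\max_j|P_j|^q\lesssim\rho\int_{\Lambda/4}^\Lambda\Big(\max_j|P_j|^q+\max_j|\rho^{-1}\partial_sP_j|^q\Big)\,\mmd s.
\]
Averages of almost periodic functions over large cubes converge to their means. For the functions in the hypothesis, this convergence is uniform over the compact set $\|b\|_{\ell^2}=1$. So for large $\Lambda$, the hypothesis holds with constant $2H$ for the average over $-sD$, for every $s\ge\Lambda/4$.

This applies to $P_j$. It also applies to $\rho^{-1}\partial_sP_j$, which is a sum of $d+1$ expressions of the same form, multiplied by $1,x_1,\dots,x_d$. Hence
\[
\int_D\sup_s\max_j|P_j|^q\lesssim H^q\rho\int_\R\Big(\sum_\zeta u_\zeta(s)^2\Big)^{q/2}\mmd s,
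\]
where $u_\zeta(s)=|\widehat{h_\zeta}(-s\zeta)|+|\nabla\widehat{h_\zeta}(-s\zeta)|$. Since $h_\zeta$ is supported in $D+v$, Cauchy--Schwarz and the one-dimensional Plancherel theorem give
\[
\sup_su_\zeta(s)^2+\rho\int_\R u_\zeta(s)^2\,\mmd s\lesssim(1+|v|)^2\|h_\zeta\|_2^2.
\]
The lemma follows for both values of $q$.
\end{proof}

\subsection{Boundedness of the maximal operator}

\begin{prop}\label{mubound}
If $R$ is large, and $\Lambda$ is sufficiently large in terms of $R$ and the choices above, then $\|M_{\mu^R}g\|_2\lesssim\|g\|_2$.
\end{prop}

\begin{proof}
We may assume $g\ge0$. The frequency $\zeta=0$ contributes $O(Mg)$. For each $k\ge1$ we will show that
\begin{equation}\label{degreek}
\int\sup_{t>0}\Big|\sum_{\zeta\in\mathcal Z_k}a_\zeta T_{\zeta,t}g\Big|^2\lesssim k^3(\log n)^2(C\beta\sqrt n)^{2k}\|g\|_2^2.
\end{equation}
Since $\beta\sqrt n\le\log^{-2}n$, the square roots of these constants have bounded sum.

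Let $\delta=\Lambda^{-1/2}$. Partition $(0,\infty)$ into \emph{windows} $\Omega=[\tau,(1+\delta)\tau)$. Partition $\R^d\setminus\{0\}$ into cubes $U$ of side comparable to $\delta\operatorname{dist}(U,0)$, and let $\widehat{g_U}=\widehat g\chi_U$. Let $\mathcal U(\zeta,\Omega)$ be the set of cubes that meet $B(-\Lambda\zeta/t,1/t)$ for some $t\in\Omega$, and put
\[
g_{\zeta,\Omega}=\sum_{U\in\mathcal U(\zeta,\Omega)}g_U.
\]
Then $T_{\kappa\zeta,\kappa t}g=T_{\kappa\zeta,\kappa t}g_{\zeta,\Omega}$ for $t\in\Omega$ and $\kappa\ge1$. For large $\Lambda$ the following hold, with constants depending only on $d$.
\begin{itemize}
\item[(F1)] Each $\mathcal U(\zeta,\Omega)$ has $O(1)$ elements. For fixed $\Omega$, these sets are disjoint as $\zeta$ ranges over $\mathcal Z_k$.
\item[(F2)] If $k\le K$, a cube lies in $\mathcal U(\zeta,\Omega)$ for $O(1)$ pairs $(\zeta,\Omega)$ with $\zeta\in Y_k$.
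\item[(F3)] A pair of cubes lies in $\mathcal U(\zeta,\Omega)\times\mathcal U(\zeta',\Omega)$ for $O(1)$ triples $(\zeta,\zeta',\Omega)$ with $\zeta,\zeta'$ in different classes of $\mathcal Z_k$.
\end{itemize}
Indeed, the cubes of $\mathcal U(\zeta,\Omega)$ lie within relative distance $O(\delta)$ of $-\Lambda\zeta/\tau$, which gives (F1). The frequency sets are finite and do not depend on $\Lambda$. So for small $\delta$, two frequencies, or two pairs of frequencies, that are positively proportional up to a relative error $O(\delta)$ are exactly proportional. Now (F2) follows from Lemma \ref{random}(iii), and (F3) from Lemma \ref{rigid}.

For a class $\mathcal C\subset\mathcal Z_k$, let $X_{\mathcal C}(t)=\sum_{\zeta\in\mathcal C}a_\zeta T_{\zeta,t}g$. The square in \eqref{degreek} equals
\[
\sum_{\mathcal C}|X_{\mathcal C}|^2+\sum_{\mathcal C\ne\mathcal C'}X_{\mathcal C}\overline{X_{\mathcal C'}}.
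\]
We estimate it in three parts.

\medskip
\emph{Diagonal terms with $\mathcal C=\lambda_jY_k$.} Here
\[
X_{\mathcal C}(t)=c_k\sum_{\zeta\in Y_k}e(\zeta\cdot\xi_j)T_{\lambda_j\zeta,t}g.
\]
For fixed $t$, the numbers $t/\lambda_j$ lie in different windows. So the sum of these terms is at most
\[
\beta^{2k}\sum_\Omega\ \sup_{t\in\Omega,\ 1\le\kappa\le2}\ \max_j\Big|\sum_{\zeta\in Y_k}e(\zeta\cdot\xi_j)T_{\kappa\zeta,\kappa t}g_{\zeta,\Omega}\Big|^2.
\]
Apply Lemma \ref{transfer} with $q=2$. We may take $H=(C\sqrt n)^k$ by Lemma \ref{maxlemma}, and $L\lesssim k\log n$ by Lemma \ref{random}(iii). Sum over a tiling of $\R^d$ by cubes $D$, and then over $\Omega$ using (F2). The integral is $O((k\log n)^2(C\beta\sqrt n)^{2k}\|g\|_2^2)$.

\medskip
\emph{The other diagonal terms.} Every other class is a singleton or a dilate of $Y_l$ with $l\le k/2$. So it has at most $n^k$ elements. By Cauchy--Schwarz and (F1), these terms add up to at most
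\[
\beta^{2k}n^k\sum_{\zeta\in\mathcal Z_k}|T_{\zeta,t}g|^2\lesssim(\beta\sqrt n)^{2k}\sum_U(Mg_U)^2.
\]
The last sum does not depend on $t$ and has integral $O(\|g\|_2^2)$.

\medskip
\emph{Off-diagonal terms.} Assign the classes independently and uniformly to two groups $\mathcal Z^1,\mathcal Z^2$, and let $F_1(t),F_2(t)$ be the corresponding sums. The off-diagonal part equals $4\,\E F_1\overline{F_2}$. It therefore suffices to bound $\int\sup_t|F_1F_2|$ for a fixed assignment.

By algebraic independence and Lemma \ref{random}(i), the fourth moment of a polynomial with frequencies in $\mathcal Z_k$ may be computed as if the functions $e(\lambda_jy_a\cdot x)$ were independent. By \eqref{hyper}, Lemma \ref{transfer} applies with $q=4$, the single multiplier $m(\zeta)=a_\zeta$, and $H=(8\beta)^k$.

Fix a dyadic $\tau$ and a cube $D$ of side $\tau$. Consider the windows whose left endpoint lies in $[\tau,2\tau)$, and let $\mathcal U_\tau$ be the union of the corresponding sets $\mathcal U(\zeta,\Omega)$, $\zeta\in\mathcal Z_k$. Taking the supremum over these windows,
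\begin{align*}
\fint_D\sup_t|F_1F_2|
&\le\Big(\sum_\Omega\fint_D\sup_\Omega|F_1|^2\,\sup_\Omega|F_2|^2\Big)^{1/2}\\
&\lesssim(8\beta)^{2k}L_k^2\Big(\sum_\Omega\sum_{\zeta\in\mathcal Z^1}\sum_{\zeta'\in\mathcal Z^2}\int|g_{\zeta,\Omega}|^2w_D\int|g_{\zeta',\Omega}|^2w_D\Big)^{1/2}\\
&\lesssim(8\beta)^{2k}L_k^2\sum_{U\in\mathcal U_\tau}\int|g_U|^2w_D.
\end{align*}
The last step uses (F1) and (F3). Each cube $U$ belongs to $\mathcal U_\tau$ for $O(L_k)$ values of $\tau$. Multiplying by $|D|$ and summing over $D$ and $\tau$, we get
\[
\int\sup_{t>0}|F_1F_2|\lesssim L_k^3(8\beta)^{2k}\|g\|_2^2.
\]
By \eqref{scales}, $L_k^3\lesssim k^3n^k$ for every $k\ge1$. This completes the proof of \eqref{degreek}.
\end{proof}

\subsection{Conclusion of the proof}
Let $\sigma^R$ be the average of the normalized surface measures on the spheres $\Lambda^{-1}(\Sph+m)$, $m\in\{0,\dots,\Lambda-1\}^d$. All these spheres lie in a fixed ball.

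Suppose that the unit sphere satisfies \eqref{restr} for $(p,q)$. Then $p\le2$ and $q\le p'$. We claim that $\sigma^R$ satisfies the same estimate, uniformly in $R$. Given $f$, define $F$ by $\widehat F(x)=\widehat f(x/\Lambda)$, and let $\widehat{F_m}=\widehat F\,\chi(\cdot-m)$, where $\chi\in C_c^\infty$ equals $1$ on $\Sph$. Interpolation between $p=1$ and $p=2$ gives $(\sum_m\|F_m\|_p^{p'})^{1/p'}\lesssim\|F\|_p$. Hence
\[
\|\widehat f\|_{L^q(\sigma^R)}\lesssim\Big(\Lambda^{-d}\sum_m\|F_m\|_p^{p'}\Big)^{1/p'}\lesssim\Lambda^{-d/p'}\|F\|_p=\|f\|_p,
\]
which proves the claim.

Next, fix $0\le\psi\in C_c^\infty(\R^d)$ equal to $1$ on a sufficiently large ball, and let $\widehat{f^R}(x)=\psi(x)W(\Lambda x)$. As before, $\|f^R\|_p\lesssim n^{\max\{2/p,1\}}$. Take $t=\lambda_j$ and expand both $W$ and the product defining $\mu^R$. The terms that oscillate in $y$ tend to zero as $\Lambda\to\infty$, uniformly in $x$. By algebraic independence, the other terms come from the $j$-th factor alone. Thus
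\[
\int\widehat{f^R}(x+\lambda_jy)\,\mmd\mu^R(y)=W*\nu(\Lambda x-\xi_j)\int\psi(x+\lambda_jy)\phi(y)\,\mmd y+o(1).
\]
On the support of $\sigma^R$ the last integral is at least $1/2$, and \eqref{large} applies for some $j$. So for large $\Lambda$ we have $M_{\mu^R}\widehat{f^R}\ge Kn/10$ on that support.

Finally, take $R_i=2^{2^i}$ and set
\[
\mu=c\sum_{i\ge i_0}i^{-2}\mu^{R_i},\qquad\sigma=c\sum_{i\ge i_0}i^{-2}\sigma^{R_i},
\]
with $c$ the normalizing constant. Proposition \ref{mubound} gives (a), and the claim gives (b). Moreover
\[
\|M_\mu\widehat{f^{R_i}}\|_{L^1(\sigma)}\gtrsim i^{-4}K_in_i\gtrsim i^{-6}n_i^{3/2}.
\]
Since $n_i\sim4^i$, this is not $O(\|f^{R_i}\|_p)$ for any $p>4/3$, which gives (c). \qed

\section{Comments and remarks}

\subsection{Local estimates and $\varepsilon$-removal}
The gain in our examples is a power of $\log R$, where $R$ is the size of the frequencies involved. For a good basis a power of $R$ is impossible, so Theorem \ref{main} could not have come from an example of Knapp type.

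\begin{prop}\label{local}
Let $\B$ be a basis such that $M_\B$ is bounded on $L^r(\R^d)$ for all $r>1$. Suppose that $\sigma$ satisfies \eqref{restr} with $q\ge1$. Then for all $\varepsilon>0$, $R\ge1$ and $f\in C_c^\infty(B(0,R))$,
\[
\|M_\B\widehat f\|_{L^q(\sigma)}\lesssim_{\varepsilon,\B}R^\varepsilon\|f\|_p.
\]
\end{prop}

\begin{proof}
Choose a Schwartz function $\varphi$ with $\check\varphi=1$ on the unit ball, and let $\varphi_R=R^d\varphi(R\,\cdot)$. Then $\widehat f=\widehat f*\varphi_R$, so
\[
M_\B\widehat f\le|\widehat f|*M_\B\varphi_R.
\]
The sets of $\B$ lie in some ball $B(0,A)$. The integral of $M_\B\varphi_R$ outside $B(0,2A)$ is $O(1)$, by rapid decay. The integral over $B(0,2A)$ is $O(\|\varphi_R\|_r)=O(R^{d/r'})$. Taking $r$ close to $1$ gives $\|M_\B\varphi_R\|_1\lesssim R^\varepsilon$.

Estimate \eqref{restr} applies to every translate of $\widehat f$ with the same constant. The result now follows from Minkowski's inequality.
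\end{proof}

For ordinary restriction to the sphere, Tao's $\varepsilon$-removal lemma \cite{Tao} turns local estimates with $R^\varepsilon$ losses into global estimates for smaller $p$. Proposition \ref{local} and Theorem \ref{sphere} show that this fails for maximal restriction. For $d\ge4$, our basis satisfies the local estimates up to the Tomas--Stein exponent, and it satisfies no global estimate with $p>4/3$.

\subsection{Two questions}
In Theorem \ref{dilates} the sphere had to be repeated periodically. At resolution $1/R$, a sphere has about $R^{d-1}$ points and our construction uses one kernel for each of them. The dilates $\mu_t$, $t\le1$, of a compactly supported measure provide only about $R$ essentially different kernels at that resolution. The following case is therefore not covered.

\begin{quest}\label{qdil}
Let $d\ge4$ and suppose that $M_\mu$ is bounded on $L^2(\R^d)$. Must \eqref{maxrestr} hold for $M_\mu$ on the unit sphere for some $p>4/3$?
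\end{quest}

By Theorems \ref{sphere} and \ref{dilates}, a positive answer would have to use the one-parameter structure of $M_\mu$. It would also have to use more about the sphere than its restriction estimates.

Finally, \eqref{form} gives our basis the strong-type weighted bounds of the Hardy--Littlewood operator, but it gives nothing at the endpoint $r=1$.

\begin{quest}
Suppose that $M_\B$ is of weak type $(1,1)$. Does \eqref{maxrestr} hold on $\Sph$ in the whole Tomas--Stein range?
\end{quest}

\end{document}
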